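\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{them}{\indent Theorem}[section]
\newtheorem{lem}[them]{\indent Lemma}
\newtheorem{pro}[them]{\indent Proposition}
\newtheorem{coro}[them]{\indent Corollary}
\newtheorem{ex}[them]{\indent Example}
\newtheorem{definition}[them]{\indent Definition}

\newcommand{\ig}{\operatorname{IG}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\ars}{\mathrel{\mathcal{R}^{\ast}}}
\newcommand{\els}{\mathrel{\mathcal{L}^{\ast}}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Abundant semigroups over biordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{biordered set, band, abundant semigroup, free idempotent generated semigroup, undecidability}
\subjclass[2020]{Primary 20M05; 20M10; 20F10}

\begin{abstract}
The idempotents of a semigroup form a biordered set. Nambooripad axiomatised the biordered sets of regular semigroups, and Dandan, Dolinka and Gould proved that every finite biordered set comes from a weakly abundant semigroup. Between these two classes lie the abundant semigroups.

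Our main result is that the biordered sets of abundant semigroups admit no comparable description. No algorithm decides whether a finite biordered set comes from an abundant semigroup, and none decides whether it comes from a finite abundant semigroup. In particular, neither class is finitely axiomatisable.

We also determine, for an {\em arbitrary} biordered set $E$, when the free idempotent generated semigroup $\ig(E)$ is abundant, a question first studied by Gould and Yang. For a normal band the answer is an inclusion between kernels of structure morphisms. For finite bands in general, abundance of $\ig(B)$ is $\Pi^0_2$-complete. It remains so in every variety properly containing the regular bands, and it is decidable in every variety not containing them.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be the set of idempotents of a semigroup $S$. A pair $e,f\in E$ is {\em basic} if one of $ef,fe$ equals one of $e,f$, in which case both products lie in $E$. The set $E$ together with its basic products is the {\em biordered set} of $S$, and we say that $E$ {\em comes from} $S$. Nambooripad \cite{nambooripad} introduced axioms for these partial algebras, and proved that one further axiom singles out those coming from regular semigroups. Easdown showed that every abstract biordered set comes from a semigroup \cite{easdown85}, and described those coming from finite, periodic and eventually regular semigroups \cite{easdown84}.

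The semigroup used in \cite{easdown85} is the {\em free idempotent generated semigroup}
\[\ig(E)=\langle\, \ol{E}\ :\ \ol{e}\,\ol{f}=\ol{ef}\ \text{ for every basic pair } e,f\,\rangle,\]
where $\ol{E}=\{\ol{e}:e\in E\}$. The map $e\mapsto\ol{e}$ is an isomorphism from $E$ onto the biordered set of $\ig(E)$. Every group occurs as a maximal subgroup of some $\ig(E)$ \cite{gray}, even with $E$ a band \cite{dr}. The word problem of $\ig(E)$ can be unsolvable for a finite band $E$, although it is solvable in all the maximal subgroups \cite{dgr}. For finite $E$, that problem has been translated into group theory in \cite{ddg,dolinka21}.

Since $\ig(E)$ need not be regular, Gould and Yang \cite{gy} asked how close to regularity it must come. The natural tests are Fountain's notion of an {\em abundant} semigroup \cite{fountain} and the wider notion of a {\em weakly abundant} semigroup. They proved that $\ig(B)$ is weakly abundant for every band $B$, and Dandan, Dolinka and Gould \cite{ddg} did the same for every finite biordered set. Abundance proved more elusive. In \cite{gy} it is established for semilattices, for locally large bands and for two families of normal bands, and is shown to fail for two small bands, one of them normal. Two questions remain. When is $\ig(E)$ abundant? More fundamentally, when does $E$ come from {\em any} abundant semigroup?

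Our main result, Theorem \ref{thm:main}, concerns the second question. From a finitely presented group $G$ and a word $w$ we construct a finite biordered set which comes from an abundant semigroup exactly when $w\neq 1$ in $G$. It comes from a finite abundant semigroup exactly when $w\neq1$ in some finite quotient of $G$. Both properties are therefore undecidable, and Nambooripad's theorem has no analogue for abundant semigroups. Thus, among finite biordered sets, those of regular semigroups are recognised by a finite test, those of weakly abundant semigroups need no test at all, and for the intermediate class no test exists.

We answer the first question in Theorem \ref{thm:criterion}, by a criterion valid for all biordered sets. For normal bands it becomes a simple condition on the structure morphisms. No such simplification is possible in general: deciding abundance of $\ig(B)$ for finite bands $B$ is exactly as hard as deciding whether a Turing machine halts on every input. We settle the decidability of this problem within every variety of bands except one, the variety of regular bands.

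The paper is arranged as follows. Section \ref{sec:pre} collects the background. In Section \ref{sec:reduced} we describe equality in $\ig(E)$ by means of reduced sequences of regular elements. For finite $E$ this description is due to \cite{ddg}; we include a short proof that does not use finiteness. Section \ref{sec:criterion} contains the criterion for abundance, and in Section \ref{sec:normal} we apply it to normal bands and to bands giving rise to free maximal subgroups. In Section \ref{sec:finite} we encode group presentations in bands, and deduce the results on $\Pi^0_2$-completeness and on varieties. The main result is proved in Section \ref{sec:main}. It uses that encoding, but is independent of Sections \ref{sec:reduced} and \ref{sec:criterion}.

\section{Preliminaries: abundant semigroups and regular elements}\label{sec:pre}

We refer to \cite{howie} for Green's relations and Rees matrix semigroups, and to \cite{ls} for combinatorial group theory. In $\mathcal{M}[H;I,\Lambda;P]$ the product is
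\[(i,g,\lambda)(j,g',\mu)=(i,gp_{\lambda j}g',\mu).\]
We call the elements of $I$ {\em rows} and those of $\Lambda$ {\em columns}, and use the same terms for a rectangular band $I\times\Lambda$.

For elements $a,b$ of a semigroup $S$ we write $a\ars b$ if
\[xa=ya\Longleftrightarrow xb=yb\quad\text{for all }x,y\in S^1.\]
This is a left congruence containing $\mathcal{R}$, and $\mathcal{L}^*$ is defined dually. The semigroup $S$ is {\em abundant} if every $\mathcal{R}^*$-class and every $\mathcal{L}^*$-class contains an idempotent. The following lemma and its dual are immediate from the definition.

\begin{lem}\label{lem:inj}
For $a,b\in S$ we have $ab\ars a$ if and only if right multiplication by $b$ is injective on $S^1a$.
\end{lem}

Let $\lambda$ be an $\mathcal{L}$-class of $S$ and let $u\in S$. If $xu\ar x$ for some $x\in\lambda$, then this holds for all $x\in\lambda$. By Green's Lemma, $x\mapsto xu$ is then a bijection from $\lambda$ onto an $\mathcal{L}$-class, which we denote by $\lambda u$, and its inverse is right multiplication by an element of $S^1$. Otherwise we leave $\lambda u$ undefined. For an $\mathcal{R}$-class $i$ we define $ui$ dually. Notice that a right multiplication fixing one element of an $\mathcal{L}$-class fixes all of them.

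The next observation is due to FitzGerald \cite{fitzgerald}.

\begin{lem}\label{lem:fg}
Let $a$ be a regular element of $S$ that is a product of idempotents. Then $a=g_1\cdots g_n$ for some idempotents $g_k\in D_a$ such that $g_1\cdots g_k\ar a$ for all $k$.
\end{lem}
\begin{proof}
Write $a=e_1\cdots e_n$ with each $e_k$ idempotent, let $a'$ be an inverse of $a$, and put $g_k=e_k\cdots e_na'e_1\cdots e_k$. Each $g_k$ is idempotent, and by induction $g_1\cdots g_k=aa'e_1\cdots e_k$. This element is $\mathcal{R}$-related to $a$ and $\mathcal{L}$-related to $g_k$, and it equals $a$ when $k=n$.
\end{proof}

We shall twice need to recognise that two semigroups have the same biordered set.

\begin{lem}\label{lem:same}
Let $\theta:S\to S'$ be a morphism inducing a bijection between the sets of idempotents. Suppose that, for every idempotent $e$ of $S$, each element with the same image as $e$ lies in $H_e$. Then $\theta$ induces an isomorphism of biordered sets.
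\end{lem}
\begin{proof}
Let $e,f$ be idempotents of $S$. If $(ef)\theta=e\theta$, then $ef\el e$, so $e\in Sf$ and $ef=e$. Dually, $(fe)\theta=e\theta$ gives $fe=e$. Hence $\theta$ preserves and reflects basic pairs, and it clearly preserves their products.
\end{proof}

\section{Reduced sequences in free idempotent generated semigroups}\label{sec:reduced}

In this section and the next, $E$ is any biordered set, $S=\ig(E)$, and we identify $E$ with $\ol{E}$. A {\em sequence} is a finite non-empty sequence of regular elements of $S$, and its {\em value} is the product of its terms.

A pair $(x,y)$ of regular elements is {\em reducible} if $xy\ar x$ or $xy\el y$, and then $xy$ is regular. Since $\mathcal{R}$ is a left congruence and $\mathcal{L}$ a right congruence, reducibility depends only on $L_x$ and $R_y$. A sequence is {\em reduced} if no two consecutive terms form a reducible pair. We use two operations on consecutive terms, both preserving the value:
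\begin{itemize}
\item a {\em reduction} replaces a reducible pair $(x,y)$ by the single term $xy$;
\item a {\em slide} replaces $(xu,y)$ by $(x,uy)$, or conversely, where $x,u,y$ are regular, $xu\ar x$ and $uy\el y$.
\end{itemize}
Reduced sequences play the part of the almost normal forms of \cite{gy} and the minimal r-factorisations of \cite[Section 3]{ddg}.

\begin{pro}\label{pro:slides}
Two reduced sequences have the same value if and only if they are connected by slides. In that case their first terms are $\mathcal{R}$-related and their last terms are $\mathcal{L}$-related.
\end{pro}
\begin{proof}
Let $S'$ be the semigroup of sequences under concatenation, modulo the congruence generated by reductions. Every basic pair of idempotents is reducible, so $e\mapsto(e)$ extends to a morphism $S\to S'$. This morphism is onto by Lemma \ref{lem:fg}, and following it by evaluation gives the identity of $S$. Hence two sequences have the same value exactly when they are connected by reductions and their reverses.

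Write $s\approx s'$ if the sequences $s,s'$ are connected by slides. We claim that if $s\approx s'$ and $s$ reduces in one step to $t$, then $s'$ reduces in one step to some $t'\approx t$. It suffices to take
\[\{s,s'\}=\{(\dots,w,xu,y,z,\dots),\ (\dots,w,x,uy,z,\dots)\}\]
and a reduction involving one of the two altered terms. The pair $(xu,y)$ is reducible if and only if $(x,uy)$ is, and then both reduce to $xuy$. As $xu\ar x$, the pair $(w,xu)$ is reducible if and only if $(w,x)$ is, and then $(wxu,y)$ and $(wx,uy)$ differ by a slide. The pairs $(y,z)$ and $(uy,z)$ are treated dually. This proves the claim.

Reduction therefore induces a noetherian reduction system on the $\approx$-classes, whose irreducible objects are the classes of reduced sequences. By the claim, local confluence need only be checked for two reductions of a single sequence. Disjoint reductions commute, so suppose that $(x,y,z)$ reduces to both $(xy,z)$ and $(x,yz)$. If $yz\ar y$, then $xyz\ar xy$, and $(x,yz)$ is reducible because $(x,y)$ is, so both pairs reduce to $xyz$. The case $xy\el y$ is dual. In the remaining case $xy\ar x$ and $yz\el z$, so the two pairs differ by a slide.

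By Newman's Lemma \cite{book}, each connected component of this system contains exactly one irreducible class. Finally, a slide preserves the $\mathcal{R}$-class of the first term and the $\mathcal{L}$-class of the last.
\end{proof}

On writing $u$ as a product of idempotents and moving these one at a time, we see that every slide is a succession of slides with $u\in E$. We record these in a graph, which is a coordinate-free form of the contact automata of \cite{ddg} and the gain graphs of \cite{dolinka21}.

\begin{definition}{\rm
The vertices of the {\em contact graph} $\Gamma(E)$ are the pairs $(L_x,R_y)$ with $(x,y)$ reduced. Let $u\in E$, let $\lambda$ be a regular $\mathcal{L}$-class and let $i$ be a regular $\mathcal{R}$-class. If $\lambda u$ and $ui$ are defined and $(\lambda u,i)$ is a vertex, there is an edge from $(\lambda u,i)$ to $(\lambda,ui)$, carrying the bijections
\[\lambda u\to\lambda,\quad xu\mapsto x\qquad\text{and}\qquad i\to ui,\quad y\mapsto uy.\]
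An edge may also be traversed backwards, when it carries the inverse bijections.}
\end{definition}

By composition, a path $\pi$ from $(\lambda,i)$ to $(\mu,j)$ carries bijections $\rho_\pi:\lambda\to\mu$ and $\sigma_\pi:i\to j$. These are, respectively, a right and a left multiplication, and
\begin{equation}\label{eq:path}
xy=(x\rho_\pi)(\sigma_\pi y)\qquad(x\in\lambda,\ y\in i).
\end{equation}

\begin{lem}\label{lem:path}
Let $(x_1,\dots,x_n,y)$ and $(x'_1,\dots,x'_m,y')$ be reduced sequences with the same value, where $n,m\geq1$. Then there are a path $\pi$ from $(L_{x_n},R_y)$ to $(L_{x'_m},R_{y'})$ and an element $s\in S^1$ such that $\rho_\pi$ is right multiplication by $s$, and
\[x'_1\cdots x'_m=x_1\cdots x_ns,\qquad y'=\sigma_\pi y.\]
\end{lem}
\begin{proof}
Connect the sequences by slides with $u\in E$. At each stage consider the product $a$ of the first $n$ terms, the $\mathcal{L}$-class of the $n$th term, and the last term. A slide within the first $n$ terms changes none of these. A slide of the last two terms follows an edge of $\Gamma(E)$, and multiplies both $a$ and the $n$th term on the right by an element inducing the first bijection of that edge. These edges form $\pi$, and $s$ is the product of these elements.
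\end{proof}

\section{Abundant free idempotent generated semigroups}\label{sec:criterion}

We first show that abundance of $S=\ig(E)$ is a property of products of two generators.

\begin{lem}\label{lem:two}
Every $\mathcal{R}^*$-class of $S$ contains an idempotent if and only if $ef\ars e$ for all $e,f\in E$ such that $ef$ is not regular.
\end{lem}
\begin{proof}
Suppose that the condition holds, so that every product of two idempotents is $\mathcal{R}^*$-related to an idempotent. If $e_2\cdots e_n\ars g\in E$, then $e_1\cdots e_n\ars e_1g$, and the conclusion follows by induction.

Conversely, suppose that $ef$ is not regular and $ef\ars g\in E$. From $e(ef)=ef$ we obtain $eg=g$, so $ge$ is an idempotent $\mathcal{R}$-related to $g$. Also $(ge)f=g(ef)=ef$. As $ef$ is not regular, both $(ge,f)$ and $(e,f)$ are reduced. Proposition \ref{pro:slides} gives $ge\ar e$, whence $ef\ars e$.
\end{proof}

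For $e\in E$, let $\Lambda_e$ be the set of regular $\mathcal{L}$-classes contained in $Se$.

\begin{them}\label{thm:criterion}
Let $E$ be a biordered set. Then $\ig(E)$ is abundant if and only if the following conditions and their left-right duals hold for all $e,f\in E$ such that $ef$ is not regular in $\ig(E)$.
\begin{itemize}
\item[(A)] If $\lambda,\mu\in\Lambda_e$, and $\lambda f$ and $\mu f$ are defined and equal, then $\lambda=\mu$.
\item[(B)] If $\lambda,\mu\in\Lambda_e$ and $\pi$ is a path in $\Gamma(E)$ from $(\lambda,R_f)$ to $(\mu,R_f)$ for which $\sigma_\pi$ is the identity, then $\lambda=\mu$ and $\rho_\pi$ is the identity.
\end{itemize}
\end{them}
\begin{proof}
Fix $e,f$ with $ef$ not regular. By Lemmas \ref{lem:inj} and \ref{lem:two}, it is enough to show that (A) and (B) hold if and only if right multiplication by $f$ is injective on $Se$.

Suppose that it is injective. In the situation of (A) there are $x\in\lambda$ and $y\in\mu$ with $xf=yf$, so $x=y$ and $\lambda=\mu$. In the situation of (B), equation \eqref{eq:path} gives $xf=(x\rho_\pi)f$ for each $x\in\lambda$, so $x\rho_\pi=x$.

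Now assume (A) and (B), and let $a,b\in Se$ satisfy $af=bf$. Reducing sequences that end in $e$, we find reduced sequences $(x_1,\dots,x_n)$ and $(y_1,\dots,y_m)$ with values $a$ and $b$ such that $x_n,y_m\in Se$. Put $\lambda=L_{x_n}$ and $\mu=L_{y_m}$. We cannot have $x_nf\el f$, since then $f\in Sef$ and $ef$ would be regular. Hence there are two possibilities for $a$:

(i) $\lambda f$ is defined, and $(x_1,\dots,x_{n-1},x_nf)$ is a reduced sequence with value $af$ whose last term is not in $L_f$;

(ii) $(x_1,\dots,x_n,f)$ is a reduced sequence with value $af$.

The same applies to $b$. By Proposition \ref{pro:slides}, the $\mathcal{L}$-class of the last term is determined by $af=bf$, so $a$ and $b$ fall under the same case.

In case (i) we have $\lambda f=\mu f$, so $\lambda=\mu$ by (A). Choose $s\in S^1$ such that $xfs=x$ for all $x\in\lambda$. Then $a=afs=bfs=b$.

In case (ii), Lemma \ref{lem:path} supplies a path $\pi$ from $(\lambda,R_f)$ to $(\mu,R_f)$ with $\sigma_\pi f=f$, and an element $s$ inducing $\rho_\pi$ with $b=as$. As $\sigma_\pi$ has a fixed point, it is the identity. By (B) we have $x_ns=x_n$, so again $b=a$.
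\end{proof}

\section{Free idempotent generated semigroups over normal bands}\label{sec:normal}

We begin with some facts about an arbitrary band $B$, written as a semilattice $Y$ of rectangular bands $B_\alpha$. We restore the bars on the generators of $S=\ig(B)$. Put $B_{\geq\alpha}=\bigcup_{\delta\geq\alpha}B_\delta$, and let $S_\alpha$ be the subsemigroup of $S$ generated by the $\ol{u}$ with $u\in B_{\geq\alpha}$. If one side of a defining relation of $S$ is a word in these generators, then so is the other. Thus $S_\alpha\cong\ig(B_{\geq\alpha})$.

The natural morphism $S\to B$ shows that $S$ has one regular $\mathcal{D}$-class $D_\alpha$ for each $\alpha\in Y$, with set of idempotents $\ol{B_\alpha}$. Every $\mathcal{H}$-class of $D_\alpha$ contains an idempotent, so $D_\alpha$ is a completely simple semigroup with the same rows and columns as $B_\alpha$. By Lemma \ref{lem:fg} it is generated by $\ol{B_\alpha}$. If $x\in D_\alpha$ has image $b$ in $B$ and $u\in B_{\geq\alpha}$, then $x=x\,\ol{ub}$ and the pair $ub,u$ is basic. With the dual argument this gives, as in \cite[Lemma 5.7]{gy},
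\begin{equation}\label{eq:act}
x\,\ol{u}=x\,\ol{ubu},\qquad \ol{u}\,x=\ol{ubu}\,x.
\end{equation}
Consequently, for an $\mathcal{L}$-class $\lambda\subseteq D_\alpha$, the class $\lambda\ol{u}$ is defined precisely when $u\in B_{\geq\alpha}$, and dually. A pair in $D_\alpha\times D_\beta$ is reduced precisely when $\alpha$ and $\beta$ are incomparable. By Proposition \ref{pro:slides} its product is then not regular.

\begin{definition}{\rm
An ordered pair $(\alpha,\beta)$ of incomparable elements of $Y$ is {\em cancellable} if, for all $x,x'\in D_\alpha$ and $y\in D_\beta$,
\[(x\el x'\text{ and }xy=x'y)\Rightarrow x=x',\qquad (x\ar x'\text{ and }yx=yx')\Rightarrow x=x'.\]}
\end{definition}

\begin{lem}\label{lem:cancel}
Suppose that $eBe$ meets each $B_\alpha$ in at most one element, whenever $e\in B_\delta$ and $\delta$ is incomparable with some element of $Y$. Then $\ig(B)$ is abundant if and only if every incomparable pair is cancellable.
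\end{lem}
\begin{proof}
Suppose that $S$ is abundant. If $x\el x'\el\ol{e}$, $y\ar\ol{f}$ and $xy=x'y$, then $x\ol{f}=x'\ol{f}$, and $x=x'$ by Lemmas \ref{lem:inj} and \ref{lem:two}. The other implication in the definition is dual.

Conversely, suppose that every incomparable pair is cancellable and that $\ol{e}\,\ol{f}$ is not regular. By hypothesis, $\Lambda_{\ol{e}}$ contains at most one $\mathcal{L}$-class from each $D_\alpha$. This gives (A), and also $\lambda=\mu$ in (B). The rest of (B) follows from \eqref{eq:path} and cancellability. The duals hold likewise.
\end{proof}

\begin{lem}\label{lem:balanced}
Let $\alpha,\beta$ be incomparable and let $W$ be a semigroup with a completely simple ideal $M$. Suppose that $\theta_\alpha:S_\alpha\to W$ and $\theta_\beta:S_\beta\to W$ are morphisms agreeing on the common generators, and that $\theta_\alpha$ embeds $D_\alpha$ in $M$. Then $(\alpha,\beta)$ is cancellable.
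\end{lem}
\begin{proof}
A slide of $(x,y)\in D_\alpha\times D_\beta$ by an idempotent moves a common generator, so it preserves $(x\theta_\alpha)(y\theta_\beta)$. By Proposition \ref{pro:slides}, $xy=x'y$ therefore implies $(x\theta_\alpha)(y\theta_\beta)=(x'\theta_\alpha)(y\theta_\beta)$. Right multiplication by any element of $W$ is injective on each $\mathcal{L}$-class of $M$. If $x\el x'$, we deduce that $x\theta_\alpha=x'\theta_\alpha$, and so $x=x'$. The other implication is dual.
\end{proof}

Recall that a band is {\em normal} if it is a strong semilattice $\mathcal{B}(Y;B_\alpha,\phi_{\delta,\alpha})$ of rectangular bands. The structure morphisms $\phi_{\delta,\alpha}:B_\delta\to B_\alpha$, for $\delta\geq\alpha$, then combine to give a retraction $\phi_\alpha:B_{\geq\alpha}\to B_\alpha$, and in \eqref{eq:act} we have $ubu=u\phi_\alpha$.

\begin{them}\label{thm:normal}
Let $B=\mathcal{B}(Y;B_\alpha,\phi_{\delta,\alpha})$ be a normal band. Then $\ig(B)$ is abundant if and only if
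\[\ker\phi_{\delta,\beta}\subseteq\ker\phi_{\delta,\alpha}\]
whenever $\alpha$ and $\beta$ are incomparable, $\delta\geq\alpha,\beta$, and $B_\alpha$ is neither a left zero nor a right zero band.
\end{them}
\begin{proof}
Lemma \ref{lem:cancel} applies to every normal band. Assume the inclusions, and let $\alpha,\beta$ be incomparable. If $B_\alpha$ is a left or right zero band, then $D_\alpha\cong B_\alpha$ has trivial $\mathcal{H}$-classes, and $(\alpha,\beta)$ is cancellable by the last assertion of Proposition \ref{pro:slides}.

Otherwise, put $C=B_{\geq\alpha}\cap B_{\geq\beta}$. Any two elements of $C$ can be mapped by structure morphisms into a single component of $C$. Hence $u\phi_\beta=v\phi_\beta$ implies $u\phi_\alpha=v\phi_\alpha$ for all $u,v\in C$. Every non-empty subband of a rectangular band is a retract, so there is a morphism $\chi:B_\beta\to B_\alpha$ with $u\phi_\beta\chi=u\phi_\alpha$ for all $u\in C$ (take $\chi$ constant if $C$ is empty). Now apply Lemma \ref{lem:balanced} with $W=M=D_\alpha$ and
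\[\ol{u}\,\theta_\alpha=\ol{u\phi_\alpha},\qquad \ol{u}\,\theta_\beta=\ol{u\phi_\beta\chi}.\]

Conversely, suppose that one of the inclusions fails. Then there are $u,v\in B_\delta$ with the same image $b$ in $B_\beta$, and with distinct images $(i,\lambda)$ and $(j,\mu)$ in $B_\alpha$. By duality we may assume that $\lambda\neq\mu$. Choose a row $k\neq j$ of $B_\alpha$ and put $c=(k,\lambda)$. The elements
\[x=\ol{u}\,\ol{c}=\ol{(i,\lambda)},\qquad x'=\ol{u}\,\ol{v}\,\ol{c}=\ol{(i,\lambda)}\ \ol{(j,\mu)}\ \ol{(k,\lambda)}\]
are $\mathcal{R}$-related, and $\ol{b}x=\ol{b}x'$ because $\ol{b}\,\ol{u}=\ol{b}=\ol{b}\,\ol{v}$. Consider the Rees matrix semigroup over $\{1,-1\}$ with the rows and columns of $B_\alpha$, in which $p_{\mu k}=-1$ and all other entries are $1$. Its biordered set is that of $B_\alpha$, so $\phi_\alpha$ induces a morphism into it from $S_\alpha$. This takes $x$ to $(i,1,\lambda)$ and $x'$ to $(i,-1,\lambda)$. Thus $x\neq x'$, and $(\alpha,\beta)$ is not cancellable.
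\end{proof}

The condition is visibly satisfied by the $Y$-basic and the pliant normal bands of \cite{gy}, and fails for the ten element band of \cite[Example 8.5]{gy}. It also yields a smaller example.

\begin{ex}{\rm
Let $Y=\{\delta,\alpha,\beta,0\}$, where $\delta>\alpha,\beta>0$ and $\alpha,\beta$ are incomparable. Let $B_\alpha$ be a $2\times2$ rectangular band, let $\phi_{\delta,\alpha}$ map $B_\delta$ isomorphically onto one of its rows, and let $B_\beta$ and $B_0$ be trivial. Then $B$ is a normal band of order eight and $\ig(B)$ is not abundant.}
\end{ex}

Abundance remains decidable for a wider class of finite bands.

\begin{pro}\label{pro:free}
There is an algorithm which, given a finite band $B$ such that all maximal subgroups of $\ig(B)$ are free, decides whether $\ig(B)$ is abundant.
\end{pro}
\begin{proof}
The graph $\Gamma(B)$ is finite and computable, and (A) is a finite check. By \cite[Theorem 5]{gray} (see \cite{dolinka12} for the case of bands), we can compute a finite presentation of the maximal subgroup $G_\alpha$ of $D_\alpha$ on the entries of a normalised sandwich matrix. As $G_\alpha$ is free, a search through Tietze transformations produces a free basis.

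Let $\pi$ be a path whose vertices belong to $D_\alpha$ and $D_\beta$. In Rees coordinates, $\rho_\pi$ multiplies the group coordinate on the right by some $r_\pi\in G_\alpha$, and $\sigma_\pi$ multiplies it on the left by some $s_\pi\in G_\beta$. Both elements are computable from \eqref{eq:act}. On the fundamental group $F$ of $\Gamma(B)$ at a vertex $(\lambda,R_{\ol f})$ we obtain morphisms $r:\pi\mapsto r_\pi$ and $s:\pi\mapsto s_\pi^{-1}$ between free groups of finite rank.

For $\mu=\lambda$, condition (B) says that $\ker s\subseteq\ker r$. Nielsen reduction gives a finite set whose normal closure is $\ker s$, so this is decidable. For $\mu\neq\lambda$ there is nothing to check unless some path $\pi_0$ leads from $(\lambda,R_{\ol f})$ to $(\mu,R_{\ol f})$. In that case (B) says that $s_{\pi_0}$ is not in the image of $s$, which is an instance of the membership problem for finitely generated subgroups of a free group. See \cite[Section I.2]{ls} for both algorithms. The dual conditions are checked in the same way.
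\end{proof}

\section{Free idempotent generated semigroups over finite bands}\label{sec:finite}

We now encode a group presentation in a band with two $\mathcal{D}$-classes. The construction is a variant of that of Dolinka and Ru\v{s}kuc \cite{dr}. We give the details, since we need to vary both the presentation and the group.

Let $X$ be a finite set with a distinguished element $o$, and let $Q\subseteq X^4$. The {\em group presented by} $(X,Q)$ is
\[G=\langle\, X\ :\ o=1,\ \ r_3r_2^{-1}r_1=r_4\ \text{ for all }r=(r_1,r_2,r_3,r_4)\in Q\,\rangle.\]
The quadruple $(y,o,x,z)$ expresses the relation $xy=z$. By adding letters for inverses and for prefixes of relators, we can therefore convert any finite presentation effectively into this form, in such a way that a prescribed element is represented by a letter other than $o$.

Let $\Lambda=\{1,2,3,4\}$, read modulo $4$, and let $I$ be the disjoint union of $X$ and $Q$. The right zero band $V=\{v_1,v_2,v_3,v_4\}$ acts on the right of $\Lambda$ and on the left of $I$ as follows. For $\lambda\in\Lambda$, let $\lambda v_k$ be the element of $\{k,k+1\}$ with the same parity as $\lambda$. For $x\in X$ and $r\in Q$, let $v_kx=x$ and $v_kr=r_k$. With $K=I\times\Lambda$ a rectangular band, the rules
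\[v(i,\lambda)=(vi,\lambda),\qquad(i,\lambda)v=(i,\lambda v)\]
make $T=V\cup K$ into a band.

Suppose that we are given a morphism from $G$ to a group $H$, and denote the image of $x\in X$ by $x$ again. Define a matrix $P$ over $H$ by
\begin{equation}\label{eq:P}
\begin{aligned}
(p_{1x},p_{2x},p_{3x},p_{4x})&=(1,\,x,\,1,\,x)&&(x\in X),\\
(p_{1r},p_{2r},p_{3r},p_{4r})&=(1,\,r_1,\,r_2^{-1}r_1,\,r_4)&&(r\in Q).
\end{aligned}
\end{equation}
Then $p_{1i}=p_{\lambda o}=1$ for all $i$ and $\lambda$, and for all $x\in X$, $r\in Q$ and $k,\lambda\in\Lambda$,
\begin{equation}\label{eq:rel}
p_{\lambda v_k,x}=p_{\lambda,x},\qquad p_{k,r_k}^{-1}\,p_{k,r}=p_{k+1,r_k}^{-1}\,p_{k+1,r}.
\end{equation}
Conversely, a matrix over any group with these properties has the form \eqref{eq:P}, with $p_{2x}$ in place of $x$, and the elements $p_{2x}$ satisfy the relations of $G$.

Put $M_H=\mathcal{M}[H;I,\Lambda;P]$ and $T_H=V\cup M_H$, with
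\[(i,g,\lambda)v_k=(i,g,\lambda v_k),\qquad v_k(i,g,\lambda)=(v_ki,\ p_{k,v_ki}^{-1}\,p_{k,i}\,g,\ \lambda).\]
These are commuting actions of $V$ by right and left translations of $M_H$; for the left action, note that each $v_k$ maps into the rows of $X$ and fixes every element in those rows. The one remaining case of associativity, $(av_k)b=a(v_kb)$ for $a,b\in M_H$, amounts to
\[p_{\lambda v_k,i}=p_{\lambda,v_ki}\,p_{k,v_ki}^{-1}\,p_{k,i},\]
which follows from \eqref{eq:rel}. Thus $T_H$ is a semigroup, and a union of groups. By Lemma \ref{lem:same} it has the same biordered set as $T$.

\begin{lem}\label{lem:group}
The natural morphism $\ig(T)\to T_G$ maps the $\mathcal{D}$-class $D$ containing $\ol{K}$ isomorphically onto $M_G$. For $x\in X$ it takes $\ol{(o,2)}\ \ol{(x,1)}$ to $(o,x,1)$.
\end{lem}
\begin{proof}
The second assertion is clear from \eqref{eq:P}. Write $D=\mathcal{M}[\widetilde{G};I,\Lambda;\widetilde{P}]$ with $\tilde p_{1i}=\tilde p_{\lambda o}=1$. Since $D$ is generated by idempotents, the entries of $\widetilde{P}$ generate $\widetilde{G}$. The products $(x,\lambda)v_k$ for $x\in X$ are basic, as are $v_k(r,k)$ and $v_k(r,k+1)$ for $r\in Q$. Multiply $\ol{(o,\lambda)}\ \ol{(x,\lambda)}=\ol{(o,\lambda)}$ on the right by $\ol{v_k}$, and $\ol{(r,k)}\ \ol{(r,k+1)}=\ol{(r,k+1)}$ on the left by $\ol{v_k}$. We obtain
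\[\ol{(o,\lambda)}\ \ol{(x,\lambda v_k)}=\ol{(o,\lambda v_k)},\qquad \ol{(r_k,k)}\ \ol{(r,k+1)}=\ol{(r_k,k+1)}.\]
In coordinates, these are the equations \eqref{eq:rel} for $\widetilde{P}$. Hence $x\mapsto\tilde p_{2x}$ defines a morphism from $G$ onto $\widetilde{G}$. By the second assertion, following it by the natural morphism gives the identity of $G$. Thus $D\to M_G$ is bijective on a maximal subgroup, as well as on rows and columns.
\end{proof}

The band in the next proof is modelled on the one used for the word problem in \cite{dgr}.

\begin{pro}\label{pro:inj}
From a morphism $\psi:G\to G'$ of finitely presented groups one can effectively construct a finite band $B$ with five $\mathcal{D}$-classes such that $\ig(B)$ is abundant if and only if $\psi$ is injective.
\end{pro}
\begin{proof}
Present $G$ by $(X,Q)$. Adjoin the generators and relations of $G'$, together with relations equating each $x\in X$ with a word for $x\psi$. This gives a presentation $(X',Q')$ of $G'$ with $X\subseteq X'$ and $Q\subseteq Q'$, the inclusion inducing $\psi$. Then $T=V\cup K$ is a subband of the corresponding band $T'=V\cup K'$, and $\psi$ induces a morphism $T_G\to T'_{G'}$.

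Let $Y$ be the semilattice $\nu>\delta>\alpha,\beta>0$, with $\alpha,\beta$ incomparable. Take the subband
\[(V\times\{\nu\})\cup(K\times\{\delta,\alpha\})\cup(K'\times\{\beta,0\})\]
of $T'\times Y$, and let $B$ be its Rees quotient by the ideal $K'\times\{0\}$. For $e\in B_\alpha\cup B_\beta$ we have $eBe=\{e,0\}$, so Lemma \ref{lem:cancel} applies.

Projection to the first coordinate induces morphisms $S_\alpha\to T_G$ and $S_\beta\to T'_{G'}$. The subband $B_\nu\cup B_\alpha$ is a copy of $T$, so the isomorphism of Lemma \ref{lem:group} factors as $D\to D_\alpha\to M_G$, with the first map onto. Hence $D_\alpha\to M_G$ is an isomorphism. In the same way, so is $D_\beta\to M'_{G'}$.

If $\psi$ is injective, then Lemma \ref{lem:balanced}, with $W=T'_{G'}$, shows that $(\alpha,\beta)$ and $(\beta,\alpha)$ are cancellable. Hence $\ig(B)$ is abundant.

Suppose instead that $1\neq g\in\ker\psi$. Since $M_G$ is generated by idempotents, some product $t$ of generators from $\ol{B_\delta}$ has image $(o,g,1)$ in $M_G$. Let $e\in B_\alpha$ and $f\in B_\beta$ be the copies of $(o,1)$. The two isomorphisms show that $\ol{e}\,t\el\ol{e}$ and $\ol{e}\,t\neq\ol{e}$, whereas $t\ol{f}=\ol{f}$. Thus $(\ol{e}\,t)\ol{f}=\ol{e}\,\ol{f}$, and $(\alpha,\beta)$ is not cancellable.
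\end{proof}

\begin{them}\label{thm:pi2}
The set of finite bands $B$ for which $\ig(B)$ is abundant is $\Pi^0_2$-complete. In particular, neither it nor its complement is recursively enumerable.
\end{them}
\begin{proof}
By Lemma \ref{lem:two}, abundance asserts that $w\ol{e}\,\ol{f}=w'\ol{e}\,\ol{f}$ implies $w\ol{e}=w'\ol{e}$, for all words $w,w'$ and all $e,f$ in incomparable components, together with the dual. Equality in $\ig(B)$ is recursively enumerable, so this is a $\Pi^0_2$ statement.

Let $W_1,W_2,\dots$ be the standard enumeration of the recursively enumerable subsets of $\mathbb{N}=\{1,2,\dots\}$. The set of $n$ with $W_n=\mathbb{N}$ is $\Pi^0_2$-complete \cite{soare}. Put
\[A_n=\langle\, a_n,b_n\ :\ [a_n,\,b_n^{-k}a_nb_n^k]=1\ \text{ for all }k\in W_n\,\rangle.\]
This is the semidirect product with $\mathbb{Z}$ of the graph group on the vertex set $\mathbb{Z}$ in which two vertices are adjacent when their distance lies in $W_n$. Hence the $k$th commutator is trivial in $A_n$ only if $k\in W_n$. The free product of all the $A_n$ is recursively presented. By the embedding theorems of Higman--Neumann--Neumann and of Higman \cite[Theorems IV.3.1 and IV.7.1]{ls}, it embeds in a finitely presented group $G$, in such a way that words for $a_n$ and $b_n$ are computable from $n$.

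Fix $m$ with $W_m=\mathbb{N}$, and let
\[G_n=\langle\, G,t\ :\ t^{-1}a_nt=a_m,\ t^{-1}b_nt=b_m\,\rangle.\]
If $W_n=\mathbb{N}$, then $G_n$ is an HNN extension and $G\to G_n$ is injective. Otherwise a non-trivial commutator of $A_n$ lies in the kernel. Now apply Proposition \ref{pro:inj}.
\end{proof}

We can locate the boundary between Proposition \ref{pro:free} and Theorem \ref{thm:pi2} to within one variety. The varieties $\mathbf{RB}$, $\mathbf{LSNB}$ and $\mathbf{RSNB}$ of {\em regular}, {\em left seminormal} and {\em right seminormal} bands are defined by $xyxzx=xyzx$, by $xyz=xyzxz$ and by the dual of the latter, respectively. The description of the lattice of band varieties (\cite{fennemore}; see also the diagram in \cite{dolinka12}) gives two facts. A variety not containing $\mathbf{RB}$ lies in $\mathbf{LSNB}$ or in $\mathbf{RSNB}$. A variety properly containing $\mathbf{RB}$ contains $\mathbf{LSNB}$ or $\mathbf{RSNB}$.

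\begin{coro}\label{coro:var}
Let $\mathbf{V}$ be a variety of bands. Abundance of $\ig(B)$ for finite $B\in\mathbf{V}$ is decidable if $\mathbf{V}$ does not contain $\mathbf{RB}$, and is $\Pi^0_2$-complete if $\mathbf{V}$ properly contains $\mathbf{RB}$.
\end{coro}
\begin{proof}
Dolinka \cite{dolinka12} proved that the maximal subgroups of $\ig(B)$ are free when $B$ is left or right seminormal. Proposition \ref{pro:free} therefore gives the first statement.

For the second, by duality it suffices to show that the band $B$ of Proposition \ref{pro:inj} lies in $\mathbf{LSNB}\vee\mathbf{RB}$. Identify two elements of a component $B_\gamma$ if they act in the same way on the rows of every $B_{\gamma'}$ with $\gamma'\leq\gamma$. This defines a quotient $B_l$ of $B$. Define $B_r$ dually, using columns; then $B$ embeds in $B_l\times B_r$. In all these actions, each element outside $B_\nu$ acts as a constant map, and $B_\nu$ is a right zero band. It follows that $xyz$ and $xyzxz$ always act alike on rows, and that $xyx$ and $yx$ always act alike on columns. Hence $B_l\in\mathbf{LSNB}$ and $B_r\in\mathbf{RB}$.
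\end{proof}

We do not know whether the problem is decidable for $\mathbf{V}=\mathbf{RB}$.

\section{Biordered sets of abundant semigroups}\label{sec:main}

A band is itself abundant, so the biordered sets considered so far all come from abundant semigroups. We now build biordered sets for which a failure of abundance in $\ig(E)$ cannot be repaired by choosing a different semigroup.

The plan is as follows. A product $uu'$ of two idempotents will move one idempotent to another, both being fixed by an idempotent $e$. The same product will act on an idempotent $f$ as a prescribed group element $h$. If $h=1$, then $ef$ fails to separate two elements that $e$ separates, much as in \cite[Example 8.5]{gy}. Three right zeros will ensure that $ef$ cannot be $\mathcal{R}^*$-related to any idempotent outside $R_e$.

Let $G$ be presented by $(X,Q)$ and fix $h\in X\setminus\{o\}$. Let $\psi:G\to H$ be a group morphism with $(h\psi)^2=1$; the trivial morphism is allowed. We construct a semigroup $S_H$ in three steps.

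\medskip

{\em Step 1.} If a semigroup $W$ acts on the right of a set $\Omega$, then $W\cup\Omega$ is a semigroup in which $\omega w$ is given by the action and every $\omega\in\Omega$ is a right zero. Apply this to $T_H$, acting on $\{*\}\times H\times\Lambda$ exactly as it acts on the row $o$ of $M_H$, and call the result $\widehat{T}_H$.

Let $\{1,t\}$ be a group of order two, and let $C$ be the Rees matrix semigroup over it with rows $o,h$ and columns $1,2$, in which $p_{2h}=t$ and the other entries are $1$. Adjoin a row $*$ of four right zeros to $C$ in the same manner, obtaining $\widehat{C}$. By \eqref{eq:P}, the map
\[\iota:\widehat{C}\to\widehat{T}_H,\qquad(i,t^k,\lambda)\mapsto(i,(h\psi)^k,\lambda)\]
is a morphism.

\medskip

{\em Step 2.} Consider the following transformations of $\{0,1,2\}$, composed from left to right:
\[\varepsilon=\begin{pmatrix}0&1&2\\0&1&0\end{pmatrix},\qquad \eta=\begin{pmatrix}0&1&2\\0&2&2\end{pmatrix}.\]
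Let $\kappa_j$ be the constant map with value $j$. Then $\varepsilon$ and $\eta$ are idempotent, $\eta\varepsilon=\kappa_0$, and $\{1,\varepsilon,\eta,\varepsilon\eta,\kappa_0\}$ is a five element monoid with zero $\kappa_0$. Form the direct product of $\widehat{T}_H$, of $\widehat{C}$ with a zero adjoined, and of this monoid. In it, put
\begin{align*}
U&=\{(c\iota,c,1):c\in C\},& A&=\{(c\iota,c,\varepsilon):c\in\widehat{C}\},\\
F&=\{(s,0,\eta):s\in T_H\},& N&=\{(s,0,\varepsilon\eta):s\in\{o,h,*\}\times H\times\Lambda\},
\end{align*}
and let $J$ be the ideal of all triples with last coordinate $\kappa_0$. Products of these sets lie in the sets shown:
\[\begin{array}{c|cccc}
 &U&A&F&N\\ \hline
U&U&A&F&N\\
A&A&A&N&N\\
F&F&J&F&J\\
N&N&J&N&J
\end{array}\]
Let $W=U\cup A\cup F\cup N\cup\{0\}$ be the Rees quotient of $U\cup A\cup F\cup N\cup J$ by $J$. We abbreviate the four kinds of triple above to $c_U$, $c_A$, $s_F$ and $s_N$.

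\medskip

{\em Step 3.} The elements of $W$ whose first coordinate lies in row $*$, together with $0$, form an ideal. Let $\chi$ send this ideal to $\kappa_0$, and every other element to its last coordinate. A product of two elements outside the ideal lies in it only when the product of their last coordinates is $\kappa_0$. Hence $\chi$ is a morphism. It follows that
\[S_H=\{(w,w\chi):w\in W\}\cup\{(0,\kappa_1),(0,\kappa_2)\}\]
is a semigroup under coordinatewise multiplication. We write $w$ for $(w,w\chi)$ when $w\neq0$, and $z_j$ for $(0,\kappa_j)$. Thus
\[S_H=U\cup A\cup F\cup N\cup\{z_0,z_1,z_2\}.\]
The products marked $J$ in the table now equal $z_0$, each $z_j$ is a right zero, and $z_jw=z_{j(w\chi)}$.

\medskip

The semigroup $S_H$ is finite when $H$ is. Let $S_1$ be the semigroup obtained from the trivial group, and let $E=E(X,Q,h)$ be its biordered set. No element of $N$ is idempotent. The natural morphism $S_H\to S_1$ identifies elements only within $N$ or within a maximal subgroup of $F$, and it is bijective on idempotents. By Lemma \ref{lem:same}, every $S_H$ has biordered set $E$.

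\begin{lem}\label{lem:yes}
If $h\psi$ has order two, then $S_H$ is abundant.
\end{lem}
\begin{proof}
Every element outside $N$ is regular. Let $n=(i,g,\lambda)_N$. Then $n=ay$, where $a=(i,1,1)_A$ and $y=(o,g,\lambda)_F$ are regular. It suffices to prove that $a\ars n\els y$.

The set $S_H^1a$ is contained in
\[\{(j,t^k,1)_A:\ j\in\{o,h,*\},\ k\in\{0,1\}\}\cup\{z_0,z_1\}.\]
Right multiplication by $y$ takes $(j,t^k,1)_A$ to $(j,(h\psi)^kg,\lambda)_N$, fixes $z_0$, and takes $z_1$ to $z_2$. As $h\psi\neq1$, it is injective on this set. By Lemma \ref{lem:inj}, $n\ars a$.

The set $yS_H^1$ is contained in
\[\{(o,g',\mu)_F:\ g'\in H,\ \mu\in\Lambda\}\cup\{z_0,z_1,z_2\}.\]
Left multiplication by $a$ takes $(o,g',\mu)_F$ to $(i,g',\mu)_N$ and fixes each $z_j$. It is therefore injective on this set, and $n\els y$.
\end{proof}

\begin{lem}\label{lem:no}
Let $\Sigma$ be a semigroup with biordered set $E$ in which every $\mathcal{R}^*$-class contains an idempotent. Then there is a morphism from $G$ to a subgroup of $\Sigma$ under which $h$ has non-trivial image.
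\end{lem}
\begin{proof}
We identify the idempotents of $\Sigma$ with those of $S_1$, so that basic products may be computed in $S_1$. Denote by $f_{i\lambda}$ the idempotent of $F$ in row $i$ and column $\lambda$, and put
\begin{gather*}
e=(o,1,1)_A,\qquad f=f_{o1},\qquad u=(o,1,2)_U,\qquad u'=(h,1,1)_U,\\
c=(*,1,1)_A,\qquad c'=(*,t,1)_A.
\end{gather*}
All of these are idempotents. Those of $F$ form a copy of the biordered set of $T$, so there is a morphism $\ig(T)\to\Sigma$. By Lemma \ref{lem:group}, $x\mapsto f_{o2}f_{x1}$ then defines a morphism from $G$ to the subgroup $H_f$ of $\Sigma$. We shall prove that $f_{o2}f_{h1}\neq f$ in $\Sigma$.

We first show that $ef\ars e$ in $\Sigma$. By hypothesis $ef\ars g$ for some $g\in E$, and $e(ef)=ef$ gives $eg=g$. Each $z_j$ is a right zero of $S_1$, so it forms a basic pair with every idempotent. Hence, in $\Sigma$,
\[z_0ef=z_0\neq z_2=z_1ef,\]
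and so $z_0g\neq z_1g$. Both conclusions about $g$ concern basic products, so they hold in $S_1$. There, $eg=g$ forces $g\in A\cup\{z_0,z_1,z_2\}$, while $z_0g\neq z_1g$ excludes the $z_j$ and the row $*$ of $A$. Thus $g$ lies in the copy of the completely simple semigroup $C$ inside $A$, and $eg=g$ gives $g\ar e$. This relation is expressed by basic products, so it holds in $\Sigma$, and $ef\ars e$ as claimed.

Next we compute in $\Sigma$ the effect of $uu'$ on $c$ and on $f$. The idempotents in row $*$ of $A$ are fixed under left multiplication by $u$ and $u'$, so $cu=(*,1,2)_A$ and $(*,1,2)_Au'=c'$ are basic products. Since $fu'=f$ and $f_{h2}u=f_{h2}$ in $S_1$, the products $u'f=f_{h1}$ and $uf_{h2}=f_{o2}$ are basic too, as is $f_{h2}f_{h1}=f_{h1}$. Therefore
\[cuu'=c',\qquad uu'f=uf_{h2}f_{h1}=f_{o2}f_{h1}.\]
We also have $ce=c$ and $c'e=c'$. If $f_{o2}f_{h1}=f$, then
\[c'(ef)=c'f=cuu'f=cf=c(ef).\]
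As $ef\ars e$, this gives $c'e=ce$, that is, $c'=c$. This is a contradiction.
\end{proof}

We can now prove our main result.

\begin{them}\label{thm:main}
From a finite presentation of a group $G_0$ and a word $w$ in its generators, one can effectively construct a finite semigroup whose biordered set $E$ has the following properties:

(i) $E$ comes from an abundant semigroup if and only if $w\neq1$ in $G_0$;

(ii) $E$ comes from a finite abundant semigroup if and only if $w\neq1$ in some finite quotient of $G_0$.

Consequently, it is undecidable whether a finite biordered set comes from an abundant semigroup, and it is undecidable whether it comes from a finite abundant semigroup.
\end{them}
\begin{proof}
Let $G$ be the free product of $G_0$ with an infinite cyclic group $\langle s\rangle$. Present $G$ by a pair $(X,Q)$ in which a letter $h\neq o$ represents $wsw^{-1}s^{-1}$. We take the finite semigroup $S_1$, with biordered set $E=E(X,Q,h)$.

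Suppose that $w\neq1$ in a quotient $H_0$ of $G_0$. Let $H$ be the wreath product $\{1,t\}\wr H_0$. Extend $G_0\to H_0$ to $\psi:G\to H$ by sending $s$ to the element of the base group whose support is $\{1\}$. Then $h\psi$ lies in the base group and has support of size two, so its order is two. By Lemma \ref{lem:yes}, $E$ comes from the abundant semigroup $S_H$, which is finite if $H_0$ is.

Conversely, suppose that $E$ comes from an abundant semigroup $\Sigma$. By Lemma \ref{lem:no}, some morphism from $G$ to a subgroup of $\Sigma$ is non-trivial on $h$, and hence on $w$. The image of $G_0$ is then a quotient in which $w\neq1$, and it is finite if $\Sigma$ is.

This proves (i) and (ii). The first undecidability statement now follows from the Novikov--Boone theorem \cite{ls}. The second follows from the theorem of Slobodskoi \cite{slobodskoi}, in the form given in \cite[Theorem 2.1]{bw}: there is a finitely presented group for which the set of words that are non-trivial in some finite quotient is not recursive.
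\end{proof}

Lemma \ref{lem:no} uses only the relation $\mathcal{R}^*$, so the theorem holds equally for semigroups that are abundant on one side. We end with three consequences.

\begin{coro}
(i) No finite set of first order axioms characterises the biordered sets of abundant semigroups, or those of finite abundant semigroups, even among the biordered sets of finite semigroups.

(ii) There is a finite biordered set that comes from a finite semigroup and from an abundant semigroup, but from no finite abundant semigroup.

(iii) There is no computable function $b$ such that every $n$ element biordered set coming from a finite abundant semigroup comes from one of order at most $b(n)$.
\end{coro}
\begin{proof}
Finitely many axioms can be checked on a finite structure, and semigroups of bounded order can be listed. Thus (i) and (iii) follow from undecidability. For (ii), take for $G_0$ a finitely presented group that is not residually finite, such as $\langle a,b:b^{-1}a^2b=a^3\rangle$ \cite{ls}, and let $w$ be a non-trivial element that is trivial in every finite quotient.
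\end{proof}

\end{document}
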